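# The Zhikov problem: sharp uniqueness thresholds and nonuniqueness of approximation solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a divergence-free drift $b\in L^2$, the $H^1$ solutions of $-\operatorname{div}(\nabla u+bu)=f$ are unique. We prove that the exponent 2 is sharp in every dimension $d\ge2$, even for solutions obtained by smoothing the drift. We construct $b\in\bigcap_{p<2}L^p$ for which two smooth approximations give different bounded solutions, and for which some solution with the energy identity arises from no approximation. This answers three questions stated by Cieślak and Ożański. We also prove two sharp uniqueness criteria. For the stream matrix $A$ of $b$, the criterion is $\sum_n\|A\|_{L^n}^{-1}=\infty$. For $b\in W^{s,p}$ and $u\in H^1\cap C^\alpha$ on the torus, it is $(1+s)p+2\alpha\ge2$.

## 1. Introduction

Let $d\ge2$, and let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^d$ or the torus $\mathbb T^d$. Put $V=H^1_0(\Omega)$ or $V=H^1(\mathbb T^d)$, respectively. On the torus, forces have mean zero, and solutions are taken modulo constants and represented by their mean-zero part. For a divergence-free field $b$ we study
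$$L_bu:=-\operatorname{div}(\nabla u+bu)=f\in H^{-1}.\tag{1}$$
A *solution* is a function $u\in V$ with $bu\in L^1$ that satisfies (1) in distributions. For bounded $b$ there is a unique solution, and it satisfies the energy identity
$$\int|\nabla u|^2=\langle f,u\rangle.\tag{2}$$
It also satisfies $\|u\|_\infty\le C\|f\|_\infty$, with $C$ independent of $b$ ([Zh, (1.5)], [CO, Appendix]).

For $b\in L^p$, an *approximation solution* is a solution that is a weak limit of the solutions for bounded divergence-free drifts $b_k\to b$ in $L^p$. It satisfies the energy inequality, that is, (2) with "$\le$".

If $b_i=\sum_j\partial_jA_{ji}$ for a skew-symmetric *stream matrix* $A$, then (1) takes the form
$$-\operatorname{div}(\nabla u+A\nabla u)=f,\tag{3}$$
which makes sense for every $A\in L^2$.

### Previous results

- Zhikov [Zh] proved uniqueness for $b\in L^2$, and uniqueness of approximation solutions when $\varepsilon\|b\|_{2-\varepsilon}\to0$. In $d=3$ he found a nonuniqueness example with $b\in L^p$ for all $p<3/2$. His additional solution violates the energy inequality, so it is not an approximation solution.
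- Cieślak and Ożański [CO] proved nonuniqueness on $\mathbb T^d$ for $d\ge4$ and $p<2(d-1)/(d+1)$. They also proved uniqueness of bounded solutions for $b\in W^{1,1}$.
- For (3), Zhikov proved uniqueness when $\|A\|_n=o(n)$ as $n\to\infty$. Surnachev [Su] improved this to $\|A\|_n=O(n)$.
- For the parabolic equation, Moerschell and Sorella [MS] proved nonuniqueness with drifts in $L^\infty_tL^p_x$ or $L^p_tL^\infty_x$, for any fixed $p<2$; see also Cheskidov and Liu [CL]. These drifts depend on time, and the results do not apply to (1).

The introduction of [CO] states three open questions.

1. Does uniqueness hold for $d=3$ and $3/2<p<2$?
2. Are approximation solutions unique for $2d/(d+2)<p<2$?
3. For $b\in L^{2d/(d+2)}$, is every solution with the energy inequality an approximation solution?

### New results

All three answers are negative.

**Theorem 1.** *Let $d\ge2$. There is a compactly supported divergence-free field $\beta\in\bigcap_{p<2}L^p(\Omega)$ such that, for every bounded divergence-free $b_0$ and every $\varepsilon>0$, the drift $b=b_0+\varepsilon\beta$ has the following properties.*

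*(a) There are two sequences $\beta_k^0,\beta_k^1\in C_c^\infty$ of divergence-free fields, both converging to $\beta$ in every $L^p$ with $p<2$, such that for each $f\in H^{-1}$ the solutions with drifts $b_0+\varepsilon\beta^i_k$ converge weakly in $H^1$ to a solution $T^if$ of (1). For all $f$ outside a proper closed subspace of $H^{-1}$, and in particular for some $f\in C_c^\infty$,*
$$T^0f\ne T^1f.$$

*(b) The equation $L_bu=0$ has a nonconstant solution $u\in V\cap L^\infty$.*

*(c) For some $f\in C_c^\infty$, equation (1) has a solution that satisfies (2) but is not the weak limit of the solutions of $L_{b_k}u_k=f$ for any sequence of bounded divergence-free fields $b_k$.*

In particular, on the torus such drifts are dense among divergence-free $L^p$ fields for every $p<2$. To our knowledge, no example with two approximation solutions was known, and no nonuniqueness example for (1) was known in $d=2$.

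The next theorem shows that the exact growth condition on the stream matrix is Carleman's condition from the moment problem.

**Theorem 2.** *(a) Let $A\in\bigcap_{n<\infty}L^n$ be skew-symmetric, with $\sum_{n\ge1}\|A\|_n^{-1}=\infty$. Then every solution $u\in V$ of (3) satisfies (2). In particular, solutions are unique.*

*(b) Let $(\omega_n)$ be positive and nondecreasing, with $\sum\omega_n^{-1}<\infty$. Then the field $\beta$ in Theorem 1 can be chosen to have a stream matrix with $\|A\|_n\le\omega_n$ for all $n\ge1$.*

Thus $\|A\|_n=O(n\log n)$ implies uniqueness, while $\|A\|_n=O(n\log^{1+\delta}n)$ does not, for any $\delta>0$.

Finally, we determine how much regularity restores uniqueness. Here $W^{0,p}=L^p$, and $C^0$ is the space of continuous functions.

**Theorem 3.** *Let $\Omega=\mathbb T^d$, $d\ge2$, $1\le p\le2$ and $s,\alpha\in[0,1)$.*

*(a) If $(1+s)p+2\alpha\ge2$ and $b\in W^{s,p}$ is divergence-free, then every solution $u\in H^1\cap C^\alpha$ of (1) satisfies (2). Hence solutions in this class are unique. For $\alpha=0$ one may replace $C^0$ by $L^\infty$.*

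*(b) If $(1+s)p+2\alpha<2$, there are a divergence-free $b\in W^{s,p}$ and a nonconstant $u\in H^1\cap C^\alpha$ with $L_bu=0$.*

For $L^p$ drifts the critical Hölder exponent is therefore $1-p/2$. Also, the hypothesis $b\in W^{1,1}$ of [CO] cannot be weakened to $b\in W^{s,1}$ for any $s<1$.

Theorem 1 also gives examples for the evolution problems with a drift independent of time. These complement the uniqueness results for $L^2$ drifts in [BCC] and [GP].

**Corollary 4.** *Let $\beta$ be the field of Theorem 1 on $\mathbb T^d$. For some smooth initial datum, the equation $\partial_t\theta=\Delta\theta+\operatorname{div}(\beta\theta)$ has two distinct solutions in $L^\infty_{t,x}\cap L^2_tH^1_x$ that satisfy the energy inequality. The equation $dX=\beta(X)\,dt+\sqrt2\,dW$ has two weak solutions with different laws, each uniformly distributed at every time. All of these are limits of solutions with smooth divergence-free drifts.*

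The approximations we use are not convolutions. We do not decide whether convolution with a fixed mollifier always selects a limit.

### Method

For a smooth drift the operator $B=\operatorname{div}(b\,\cdot)$ is skew, so $Bw=0$ forces $\langle Bv,w\rangle=0$. We construct a drift and functions $v,w\in H^1$ with $Bw=0$, $Bv\in H^{-1}$ and $\langle Bv,w\rangle\ne0$. Its stream function oscillates near a Cantor set. Cutting off the *amplitude* of the oscillation preserves the equation for $w$. Cutting off its *phase* preserves the equation for $v$, up to an error small in $H^{-1}$. The two approximations therefore have different limits.

The geometry of the functions $h,w_0$ below comes from the Lavrentiev-gap examples of Balci, Diening and Surnachev [BDS]. Producing a flux as the mean of a product of oscillations is the basic step of the Nash iterations used in [CO]. Theorem 2(a) refines the Lipschitz truncation argument in [Su]. Theorem 3(a) uses the commutator of [CET]. Theorem 3(b) uses a separate self-similar construction, in the style of Ponomarev's homeomorphisms [P].

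Throughout, $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$. We fix a smooth nondecreasing function $S$ with $S=0$ on $(-\infty,-\frac12]$ and $S=1$ on $[\frac12,\infty)$. Auxiliary notation is local to each proof.

## 2. The main construction

**Proposition 5.** *Let $(\omega_n)$ be as in Theorem 2(b), and let $B\subset\mathbb R^d$ be a ball. There are smooth functions $\psi_k^0,\psi_k^1,v_k$, smooth vector fields $E_k$, and $w\in H^1\cap L^\infty$, all supported in one compact subset of $B$, such that:*

1. *$\psi_k^0$ and $\psi^1_k$ converge in every $W^{1,p}$, $p<2$, to the same function $\psi$, and $\|\psi\|_n\le C\omega_n$ for all $n$;*
2. *$v_k\to v$ in $H^1$ with $v\in L^\infty$, and $E_k\to E$ in $L^2$;*
3. *$\nabla^\perp\psi_k^0\cdot\nabla w=0$ and $\operatorname{div}(v_k\nabla^\perp\psi_k^1)=\operatorname{div}E_k$;*
4. *$\int E\cdot\nabla w=1$ and $\int E\cdot\nabla v=0$.*

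*Proof.* It suffices to construct compactly supported objects in $\mathbb R^2$. For $d>2$, choose $\gamma\in C_c^\infty(\mathbb R^{d-2})$ with $\int\gamma^3=1$, multiply the scalar functions by $\gamma$, and multiply $E_k$ by $\gamma^2$. A dilation and a translation then put the supports in $B$, after multiplying $E_k$ and $w$ by suitable constants. We write $(x,y)$ for points of $\mathbb R^2$.

**Step 1: a Cantor set.** We may assume $\omega_1=1$. Put $\tilde\omega_m=\min_{k\le m}(m/k)^2\omega_k$. Then $\tilde\omega_m\le\tilde\omega_{m+1}\le4\tilde\omega_m$. Since $k^2/\omega_k\le2\sum_{j\le k}j/\omega_j$,
$$\sum_m\frac1{\tilde\omega_m}\le\sum_m\frac2{m^2}\sum_{j\le m}\frac j{\omega_j}<\infty.$$
Let $N_m$ be the largest power of 4 not exceeding $\tilde\omega_m$. Then $N_1=1$, $N_{m+1}/N_m\in\{1,4\}$, and
$$\sum_m N_m^{-1}<\infty,\qquad N_m\le m^2,\qquad N_m\le(1+m/n)^2\omega_n\quad\text{for all }m,n.\tag{4}$$

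Put $r_n=8^{-n}$. Let $\mu$ be the law of $\sum_{m\ge2}\xi_mr_m$, where the $\xi_m$ are independent and uniform on $\{0,\dots,N_m/N_{m-1}-1\}$. The sum over $m\le n$ is uniform on $N_n$ distinct multiples of $r_n$, and the remainder lies in $[0,r_n]$. Hence $\mathcal C=\operatorname{supp}\mu$ is covered by $N_n$ intervals of length $r_n$, and
$$\mu(I)\le4/N_n\quad\text{for every interval with }|I|\le2r_n.\tag{5}$$
In particular, $\mu$ has no atoms.

Set $K=\mathcal C\times\{0\}$, $\rho=\operatorname{dist}(\cdot,K)$ and $\delta(x)=\operatorname{dist}(x,\mathcal C)$. The shells $\Sigma_n=\{r_{n+1}\le\rho\le2r_n\}$ satisfy
$$|\Sigma_n|\le CN_nr_n^2,\qquad \Sigma_n\cap\Sigma_m=\emptyset\ \text{ if }|n-m|\ge2.\tag{6}$$
Choose smooth $0\le\zeta_n\le1$, equal to 1 on $\{\rho\le r_n\}$ and supported in $\{\rho<2r_n\}$, with $|\nabla\zeta_n|\le C/r_n$. Put
$$\chi_n=\sin(\tfrac\pi2\zeta_n)\cos(\tfrac\pi2\zeta_{n+1}),\qquad\chi=\sin^2(\tfrac\pi2\zeta_1).$$
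Then $\chi_n$ is supported in $\Sigma_n$, $|\nabla\chi_n|\le C/r_n$, and $\chi=1$ near $K$. Also $\chi_n^2=\sin^2(\frac\pi2\zeta_n)-\sin^2(\frac\pi2\zeta_{n+1})$, so $\sum_{n\ge1}\chi_n^2=\chi$ off $K$.

**Step 2: two functions that vary on disjoint sets.** Let $Z=\{|y|\le\delta(x)\}$. Take a regularized distance $\tilde\delta\in C^\infty(\mathbb R\setminus\mathcal C)$, with $c\delta\le\tilde\delta\le\delta$ and $|\tilde\delta'|\le C$ [St, Ch. VI]. Define $h=S(y/\tilde\delta(x))$ for $x\notin\mathcal C$, and $h=1_{\{y>0\}}$ for $x\in\mathcal C$. Then $h$ is smooth off $K$, and
$$|\nabla h|\le C/\rho,\qquad h=1_{\{y>0\}}\ \text{ outside }Z.$$
Define also
$$w_0(x,y)=\int S\Big(\frac{x-t}{|y|}\Big)\,d\mu(t),\qquad w_0(x,0)=\mu((-\infty,x]).$$
This function is continuous, since $\mu$ has no atoms. It is locally constant on $\{|y|<2\delta(x)\}$, so $\nabla w_0=0$ on $Z\setminus K$.

We have $|\nabla w_0|\le C|y|^{-1}\mu([x-|y|,x+|y|])$. For $r_{n+1}<|y|\le r_n$, (5) and Fubini's theorem give
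$$\int|\nabla w_0(x,y)|^2dx\le\frac C{N_n|y|}.$$
Integrating in $y$ and using (4), we get $w_0\in H^1_{\rm loc}(\mathbb R^2)$. Put $w=-\eta w_0$, where $\eta\in C_c^\infty$ equals 1 near $\{\rho\le2r_1\}$.

**Step 3: oscillations.** Let $\lambda_n=2\pi N_n$ for even $n$ and $\lambda_n=4\pi N_n$ for odd $n$. The numbers $\lambda_n/2\pi$ and $\lambda_{n+1}/2\pi$ are distinct powers of 2, so $|\lambda_{n+1}-\lambda_n|\ge2\pi N_n$. Set
$$\Psi_n(t)=N_n\sin\lambda_nt,\qquad W_n(t)=\frac2{N_n\lambda_n}(\cos\lambda_nt-1).$$
Let $|n-m|\le1$. Then $W_n\Psi_m'-1_{\{n=m\}}$ is a combination, with bounded coefficients, of at most three functions $\cos\lambda t$, where $\lambda\in2\pi\mathbb Z$ and $\lambda\ge cN_n$. Therefore
$$W_n\Psi_m'=1_{\{n=m\}}+G_{nm}',\qquad|G_{nm}|\le C/N_n,\qquad G_{nm}(0)=G_{nm}(1)=0.$$
The functions $\Psi_n,W_n$ also vanish at 0 and 1.

For $g\in C^\infty(\mathbb R^2\setminus K)$ define
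$$\psi[g]=\sum_n\chi_n\Psi_n(g),\qquad v[g]=\sum_n\chi_nW_n(g),$$
$$E[g]=-g\nabla^\perp\chi+\sum_{|n-m|\le1}\Big(\chi_nW_n(g)\Psi_m(g)\nabla^\perp\chi_m-G_{nm}(g)\nabla^\perp(\chi_n\chi_m)\Big).$$
The product rule and $\sum\chi_n^2=\chi$ give, off $K$,
$$v[g]\,\nabla^\perp\psi[g]=\nabla^\perp\Big(\chi g+\sum_{|n-m|\le1}\chi_n\chi_mG_{nm}(g)\Big)+E[g].\tag{7}$$
If $|g|\le1$ and $|\nabla g|\le C/\rho$, then on $\Sigma_n$
$$|\psi[g]|\le CN_n,\quad|\nabla\psi[g]|\le\frac{CN_n^2}{r_n},\quad|v[g]|\le C,\quad|\nabla v[g]|+|E[g]|\le\frac C{N_nr_n}.\tag{8}$$
By (4) and (6), the bound for $\nabla\psi[g]$ belongs to $L^p$ for all $p<2$, because $\sum N_n^{2p+1}r_n^{2-p}<\infty$. The bound for $|\nabla v[g]|+|E[g]|$ belongs to $L^2$, because $\sum N_n^{-1}<\infty$.

**Step 4: the two approximations.** Put $\psi=\psi[h]$, $v=v[h]$ and $E=E[h]$. With $h_k=(1-\zeta_k)h$, define
$$\psi_k^0=\sum_{n\le k}\chi_n\Psi_n(h),\qquad\psi_k^1=\psi[h_k],\qquad v_k=v[h_k],\qquad E_k=E[h_k].$$
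These vanish near $K$, so they belong to $C_c^\infty(\mathbb R^2)$. They obey (8) uniformly in $k$, and on $\{\rho>2r_k\}$ they agree with $\psi,\psi,v,E$, respectively. Dominated convergence gives all the asserted convergences. By (4), (6) and (8),
$$\|\psi\|_n^n\le C^n\sum_mN_m^{n+1}64^{-m}\le C^n\omega_n^n\sum_mm^2e^{2m}64^{-m}.$$
The last series converges, which proves properties 1 and 2.

The function $\psi_k^0$ is supported in $Z\setminus K$, where $\nabla w_0=0$. Together with (7) for $g=h_k$, this proves property 3. It follows that
$$\int E_k\cdot\nabla v_k=\int v_k\nabla^\perp\psi_k^1\cdot\nabla v_k=0,$$
and so $\int E\cdot\nabla v=0$.

Finally, $\nabla w_0=0$ almost everywhere on $Z$. Outside $Z$ we have $h=1_{\{y>0\}}$, so $E=-1_{\{y>0\}}\nabla^\perp\chi$ there. The divergence theorem gives
$$\int E\cdot\nabla w=\int_{y>0}\nabla^\perp\chi\cdot\nabla w_0=-\int_{\mathbb R}w_0(x,0)\,\partial_x\chi(x,0)\,dx=\int\chi(x,0)\,d\mu(x)=1.\qquad\square$$

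## 3. Proofs of Theorem 1, Theorem 2(b) and Corollary 4

Apply Proposition 5 in two disjoint balls $B_1,B_2\subset\Omega$; for Theorem 1 alone, take $\omega_n=n^2$. Let $\psi$ and $\psi_k^i$ now denote the sums of the two stream functions, and put
$$\beta=\nabla^\perp\psi,\qquad\beta_k^i=\nabla^\perp\psi_k^i.$$
A stream matrix of $\beta$ has $A_{12}=-A_{21}=\psi$ and all other entries zero, so $\|A\|_n\le C\omega_n$. The conclusions of Theorem 1 are unchanged when $\beta$ is multiplied by a positive constant. Hence Theorem 2(b) follows once Theorem 1 is proved for this $\beta$.

**Proof of Theorem 1(a).** Let $T_k^i$ be the solution operator for the drift $b_0+\varepsilon\beta_k^i$. By (2), these operators are uniformly bounded from $H^{-1}$ to $H^1$. Along a diagonal subsequence, $T_k^if\rightharpoonup T^if$ for every $f$, where $T^i$ is bounded and linear. For $p<2$ close to 2 we have $H^1\subset L^{p'}$. We may therefore pass to the limit in the equation, and $L_bT^if=f$.

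Take $w,v,v_k,E,E_k$ from the ball $B_1$. Test the equation for $T_k^0f$ with $w$. Since $\beta_k^0\cdot\nabla w=0$, the limit gives
$$\langle L_{b_0}T^0f,w\rangle=\langle f,w\rangle\quad\text{for every }f.\tag{9}$$
On the other hand,
$$L_{b_0+\varepsilon\beta_k^1}v_k=L_{b_0}v_k-\varepsilon\operatorname{div}E_k\ \longrightarrow\ f_*:=L_{b_0}v-\varepsilon\operatorname{div}E$$
strongly in $H^{-1}$. Thus $T^1f_*=v$. But $\langle f_*,w\rangle=\langle L_{b_0}v,w\rangle+\varepsilon$, so (9) shows that $T^0f_*\ne v$.

The kernel of $T^0-T^1$ is therefore a proper closed subspace of $H^{-1}$. It cannot contain the dense set of smooth compactly supported forces.

**Proof of Theorem 1(b).** Take $f\in C_c^\infty$ with $T^0f\ne T^1f$. The bound $\|T^i_kf\|_\infty\le C\|f\|_\infty$ passes to the limit. Set $u=T^0f-T^1f$.

**Proof of Theorem 1(c).** Give $X=\{u\in V:L_bu\in H^{-1}\}$ the norm $\|u\|_{H^1}+\|L_bu\|_{H^{-1}}$. With $u^+=\max(u,0)$, the functionals
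$$D(u)=\langle L_bu,u\rangle-\|\nabla u\|_2^2,\qquad D_+(u)=\langle L_bu,u^+\rangle-\|\nabla u^+\|_2^2$$
are continuous on $X$.

Suppose that $u\in X$ is a weak limit of solutions of $L_{b_k}u_k=L_bu$, with $b_k$ bounded and divergence-free. On the torus, add constants to the $u_k$ so that $u_k\rightharpoonup u$ in $H^1$. Testing with $u_k^+$ gives $\|\nabla u_k^+\|_2^2=\langle L_bu,u_k^+\rangle$. Since $u_k^+\rightharpoonup u^+$, we get $D_+(u)\ge0$. So it suffices to find $u\in X$ with
$$L_bu\in C_c^\infty,\qquad D(u)=0,\qquad D_+(u)<0.$$

Write $w^{(j)},v^{(j)},E^{(j)}$ for the objects in $B_j$. Choose $0\le\eta_j\in C_c^\infty(B_j)$ equal to 1 near the compact set of Proposition 5. For large $M$,
$$z_j(t)=w^{(j)}+tv^{(j)}+M\eta_j\ge0\quad\text{for all }|t|\le2.$$
Passing to the limit in property 3 gives $\operatorname{div}(\beta z_j(t))=t\operatorname{div}E^{(j)}$. Put $u_t=z_1(-1)-z_2(t)\in X$ for $0\le t\le2$. Then $u_t^+=z_1(-1)$. The bounded drift $b_0$ contributes nothing to $D$ or $D_+$, so property 4 gives
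$$D(u_t)=\varepsilon(t-1),\qquad D_+(u_t)=-\varepsilon.$$

The subspace $X_\infty=\{u\in X:L_bu\in C_c^\infty\}$ is dense in $X$. Indeed, if $f_n\in C_c^\infty$ converge to $L_bu$ in $H^{-1}$, then $u+T^0(f_n-L_bu)\in X_\infty$ converges to $u$. Approximate $u_0$ and $u_2$ closely by elements of $X_\infty$. On the segment joining these elements, $D_+$ stays negative and $D$ changes sign. The intermediate value theorem gives the required $u$. $\square$

**Proof of Corollary 4.** Take $b_0=0$, $\varepsilon=1$, and a smooth $f$ with $T^0f\ne T^1f$. Let $\theta_k^i$ solve the parabolic equation with drift $\beta_k^i$ and initial datum $f$. These solutions satisfy the energy identity, and
$$\|\theta^i_k\|_\infty\le\|f\|_\infty,\qquad\|\theta_k^i(t)\|_2\le e^{-ct}\|f\|_2,\qquad\int_0^\infty\theta_k^i\,dt=T_k^if.$$
By the equation, a subsequence converges weakly in $L^2$, locally uniformly in time. The limit $\theta^i$ is a solution in the stated class and satisfies the energy inequality. Since $\int_0^\infty\theta^i\,dt=T^if$, we have $\theta^0\ne\theta^1$.

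Let $X^{i,k}$ be the diffusion with drift $\beta_k^i$ and uniform initial law. It is uniform at all times, so for every $F\in L^1$
$$\mathbb E\int_0^T|F(X_t^{i,k})|\,dt=T\|F\|_1.$$
Taking $F=|\beta_k^i|^{3/2}$ shows that the pairs $(X^{i,k},W)$ are tight. The same identity holds for any limit $X^i$. It allows us to replace $\beta_k^i$ and $\beta$ by one continuous field, with a uniformly small error, and so to pass to the limit in the stochastic equation. Finally, $\mathbb E[g(X_0^i)f(X^i_t)]=\int g\,\theta^i(t)$ for continuous $g$. Hence the two laws differ. $\square$

## 4. Proof of Theorem 2(a)

We use Lipschitz truncation ([AF]; see also [Su, §5]). For $u\in V$ there is $g\in L^2$ with $g\ge|\nabla u|$ and the following property. For every $n$ there is a Lipschitz function $u_n\in V$ with
$$|\nabla u_n|\le C2^n,\qquad\nabla u_n=\nabla u\ \text{ a.e. on }\{g\le2^n\}.$$
In particular, $\nabla u_n\to\nabla u$ in $L^2$. Test (3) with $u_n$. Since $A\nabla u\cdot\nabla u=0$ pointwise,
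$$\Big|\langle f,u\rangle-\int|\nabla u|^2\Big|\le C\liminf_{n\to\infty}I_n,\qquad I_n:=2^n\int_{g>2^n}|A|\,g.$$

Let $M_n=\|A\|_n$, which we may assume is positive. For $n\ge2$,
$$\int_{|A|>16M_n}|A|^2\le(16M_n)^{2-n}M_n^n=16^{2-n}M_n^2.$$
Split $I_n$ according to whether $|A|\le16M_n$, and use Cauchy–Schwarz on the other part. This gives
$$\frac{I_n}{M_n}\le16\cdot2^n\int_{g>2^n}g+16\cdot2^{-n}\|g\|_2.$$
Since $\sum_n2^n1_{\{g>2^n\}}\le2g$, we obtain $\sum_nI_n/M_n<\infty$. As $\sum_n1/M_n=\infty$, it follows that $\liminf I_n=0$. This proves (2). Applying (2) to the difference of two solutions gives uniqueness. $\square$

## 5. Proof of Theorem 3

### 5.1. Uniqueness

Write $\delta_yu=u(\cdot-y)-u$ and $u_\varepsilon=u*\varrho_\varepsilon$, where $\varrho$ is an even mollifier supported in the unit ball. Test (1) with $(u_\varepsilon)_\varepsilon$. Since $\int b_\varepsilon u_\varepsilon\cdot\nabla u_\varepsilon=0$, it suffices to show that
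$$R_\varepsilon:=\int\big((bu)_\varepsilon-b_\varepsilon u_\varepsilon\big)\cdot\nabla u_\varepsilon\to0.$$
The identity
$$(bu)_\varepsilon-b_\varepsilon u_\varepsilon=\int\varrho_\varepsilon(y)\,\delta_yb\,\delta_yu\,dy-(b_\varepsilon-b)(u_\varepsilon-u)$$
and Hölder's inequality give
$$|R_\varepsilon|\le C\varepsilon^{-1}\sup_{|y|\le\varepsilon}\|\delta_yb\|_p\ \sup_{|y|\le\varepsilon}\|\delta_yu\|_{2p'}^2.$$
The first supremum is $o(\varepsilon^s)$, since $s<1$ and smooth functions are dense in $W^{s,p}$. For the second,
$$\|\delta_yu\|_{2p'}^2\le\|\delta_yu\|_2^{2/p'}\|\delta_yu\|_\infty^{2/p}\le C\varepsilon^{2/p'+2\alpha/p}.$$
Thus $R_\varepsilon=o\big(\varepsilon^{((1+s)p+2\alpha-2)/p}\big)$, which proves (a).

### 5.2. An exact local solution

For (b) it suffices to treat $d=2$, since we can add variables on which nothing depends. Increasing $\alpha$ slightly if necessary, assume
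$$0<2\alpha<\sigma:=2-(1+s)p\le1.$$
Write $\mathcal L(u,\psi)=\operatorname{div}(\nabla u+u\nabla^\perp\psi)$ and $Q=[-1,1]^2$. Define
$$\mathcal X=\Big\{\phi\in C^\infty(3Q):\ \operatorname{supp}\partial_2\phi\subset Q,\ \int\partial_2\phi=0\Big\}.$$
For $\phi\in\mathcal X$, the pair $(x_1,\phi)$ has the error $\mathcal L(x_1,\phi)=-\partial_2\phi$. The next lemma removes this error locally. Fix $\vartheta\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{i\in\mathbb Z}\vartheta(t-i)=1$.

**Lemma 6.** *There is a function $U$, with $U-x_1\in H^1\cap C^\alpha$ supported in $2Q$, that has the following property. For every $\phi\in\mathcal X$ there is $\Psi$ such that $\Psi-\phi$ is supported in $2Q$,*
$$\|\Psi-\phi\|_{W^{1+s,p}(\mathbb R^2)}\le C(1+\|\phi\|_{C^2}),$$
*and $\mathcal L(U,\Psi)=0$ in the interior of $3Q$.*

*Proof.* We move the error into many smaller squares, where it has the same form, and then iterate.

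**Step 1: geometry.** Fix $\gamma\in(\alpha,\sigma/2)$. For a large integer $N$, put $a=1/(100N)$ and $r=a^{1/\gamma}<a$. The *main points* are
$$z=(ia,10ja),\qquad i,j\in\mathbb Z,\quad|i|\le1/a,\quad0\le j<10N,\quad j\equiv i\pmod{10}.$$
Each column $i$ contains $N$ main points, and there are at most $0.03\,a^{-2}$ in total. They lie in $[-1,1]\times[0,1]$, and the open discs $B(z,5a)$ are disjoint. For a main point put $a_z=a$ and $r_z=r$. Add two *edge points* $z=(\pm1,-1)$, with $a_z=r_z=6a$. All the squares $z+3a_zQ$ are disjoint and lie in $2Q$.

Choose a smooth diffeomorphism $\Phi$ of $\mathbb R^2$ as follows. It is the identity outside the discs around the main points, it is radial in each disc, and $\Phi(z+ry)=z+ay$ for $|y|\le4.5$. Then for all main and edge points,
$$\Phi(z+r_zy)=z+a_zy\qquad(y\in3Q).$$
Let $\Phi_1$ be the first component of $\Phi$, $J=\det\nabla\Phi$, and $g_*=(\Delta\Phi_1/J)\circ\Phi^{-1}$. For every smooth $\varphi$,
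$$\mathcal L(\Phi_1,\varphi\circ\Phi)=J\,(g_*-\partial_2\varphi)\circ\Phi.\tag{10}$$
The function $g_*$ vanishes outside the discs and on every square $z+3a_zQ$. Also $\int g_*=\int\Delta\Phi_1=0$.

**Step 2: the diffusion error.** Put $S_z(x_2)=S((x_2-z_2)/a_z)$. The function $m_*(t)=\int_{x_1<t}g_*$ is supported in $[-1-5a,1+5a]$. This interval is covered by the intervals $I_z=(z_1-a_z,z_1+a_z)$. Write $m_*=\sum_zm_{*,z}$ with $m_{*,z}\in C_c^\infty(I_z)$, and set
$$\phi_*(x)=\int_{-\infty}^{x_2}g_*(x_1,t)\,dt-\sum_zm_{*,z}'(x_1)S_z(x_2).$$
This function is smooth, supported in $2Q$, and independent of $\phi$.

**Step 3: the given error.** For $\phi\in\mathcal X$, put $m(t)=\int_{x_1<t}\partial_2\phi$. Then $m$ is supported in $[-1,1]$ and $m'(t)=\phi(t,3)-\phi(t,-3)$, so $\|m\|_{C^3}\le C\|\phi\|_{C^2}$.

Let $m_i(t)=\vartheta(t/a-i)m(t)$, and let $n_i$ be the sum of the $S_z$ over the main points of column $i$. Define
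$$P\phi(x)=\phi(x_1,-3)+\frac1N\sum_{|i|\le1/a}m_i'(x_1)\,n_i(x_2).$$
Since $\sum m_i=m$ and $n_i$ increases from 0 to $N$, we have $P\phi=\phi$ outside $2Q$.

The heights in different columns interlace, so $|n_i-n_0|\le1$. Using $Na=1/100$, rewrite
$$P\phi=\phi(x_1,-3)+m'\,\frac{n_0}N+100\sum_i(am_i')(n_i-n_0).$$
At most two terms of the sum are nonzero near any point. Therefore
$$a^k|\nabla^kP\phi|\le C\|\phi\|_{C^2}\qquad(k=0,1,2),\tag{11}$$
with $C$ *independent of $N$*.

Put $\varphi=P\phi+\phi_*$. By construction,
$$\partial_2\varphi-g_*=\sum_zq_z'(x_1)S_z'(x_2)\qquad\text{with }q_z\in C_c^\infty(I_z).$$
Each term is supported in $z+a_zQ$ and has integral zero. Hence $\phi_z(y):=\varphi(z+a_zy)$ belongs to $\mathcal X$. By (11),
$$\|\phi_z\|_{C^2}\le\Lambda\|\phi\|_{C^2}+C_N,\tag{12}$$
where $\Lambda\ge2$ is independent of $N$. In view of (10), the pair $(\Phi_1,\varphi\circ\Phi)$ has three properties:

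- It equals $(x_1,\phi)$ outside $2Q$.
- It solves $\mathcal L=0$ outside the squares $z+r_zQ$.
- At $x=z+r_zy$ with $y\in3Q$, it equals $(z_1+a_zy_1,\ \phi_z(y))$.

**Step 4: iteration.** We have $\sum_zr_z^\sigma\le a^{\sigma/\gamma-2}+2(6a)^\sigma$, which tends to 0 as $N\to\infty$. Fix $N$ so large that
$$\sum_za_z^2\le\tfrac12,\qquad\kappa:=\max_z\frac{a_z}{r_z^\alpha}<1,\qquad\Lambda^p\sum_zr_z^\sigma\le\tfrac12.\tag{13}$$
From now on, constants may depend on $N$.

The equation $\mathcal L=0$ is invariant under translations and dilations of $x$, and under affine changes of $u$. We can therefore repeat the replacement in each square $z+3r_zQ$, and so on. This produces smooth pairs $(u_n,\psi_n)$, starting from $(x_1,\phi)$. The functions $u_n$ do not depend on $\phi$.

The squares of generation $n$ are disjoint and indexed by words $c=(z^1,\dots,z^n)$. The square $c$ has scale $r_c=\prod_jr_{z^j}$, amplitude $a_c=\prod_ja_{z^j}$, and datum $\phi_c\in\mathcal X$. With $M=1+\|\phi\|_{C^2}$, (12) gives $\|\phi_c\|_{C^2}\le CM\Lambda^n$.

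On this square, $u_{n+1}-u_n$ is a dilate of $a_c(\Phi_1-x_1)$. Likewise, $\psi_{n+1}-\psi_n$ is a dilate of a function supported in $2Q$ with $C^2$ norm at most $CM\Lambda^n$. At most two squares contribute to a difference of values at two points. Scaling and (13) thus give
$$\|\nabla(u_{n+1}-u_n)\|_2^2\le C\sum_ca_c^2\le C2^{-n},\qquad\|u_{n+1}-u_n\|_{C^\alpha}\le C\kappa^n,$$
$$\|\psi_{n+1}-\psi_n\|_{W^{1+s,p}}^p\le CM^p\Lambda^{np}\sum_cr_c^\sigma\le CM^p2^{-n}.$$
So the pairs converge to a pair $(U,\Psi)$ with the stated bounds.

The error $\mathcal L(u_n,\psi_n)$ vanishes outside the squares of generation $n$. On the square $c$ it is a dilate of $-a_cr_c^{-2}\partial_2\phi_c$, which has integral zero. Its pairing with a test function $\eta$ is therefore at most
$$CM\Lambda^n\|\nabla\eta\|_\infty\sum_ca_cr_c\le CM2^{-n}\|\nabla\eta\|_\infty,$$
where we used $\sigma\le1$. Hence $\mathcal L(U,\Psi)=0$. $\square$

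### 5.3. A global solution

**On the cylinder.** Let $(t,\theta)\in\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ and $g(t)=\tanh t$. Recall that $g'=1-g^2$ is comparable to $e^{-2|t|}$, and that $|g^{(k)}|\le C_kg'$ for $k\ge1$.

For small $\ell>0$ and $i\in\mathbb Z$, put $\theta_i=2\pi i/10$ and $y_i=(i\ell,\theta_i)$. The squares $y_i+4\ell Q$ are disjoint. Take a smooth $\zeta$ supported in $4Q$ and equal to 1 on $3Q$, and define
$$\bar u=g(t)+\sum_i\zeta\Big(\frac{(t,\theta)-y_i}\ell\Big)\big[g(i\ell)+g'(i\ell)(t-i\ell)-g(t)\big].$$
Then $\bar u$ is a nonconstant affine function of $t$ on each square $y_i+3\ell Q$. Taylor's formula gives
$$|\bar u-g|\le C\ell^2g',\qquad|\partial_t\bar u-g'|\le C\ell g',\qquad|\nabla^k\bar u|\le C_{k,\ell}\,g'\quad(k\ge1).$$
So $\tau=\operatorname{artanh}\bar u$ satisfies $\tau=t+O(\ell^2)$ and $\partial_t\tau=1+O(\ell)$. Fix $\ell$ so small that $|\tau-t|<\ell/4$ and $\partial_t\tau>1/2$. Then $\Theta=(\tau,\theta)$ is a diffeomorphism of the cylinder, and both $\Theta$ and $\Theta^{-1}$ have bounded derivatives of each positive order.

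Set $F=(\Delta\bar u/\partial_t\tau)\circ\Theta^{-1}$ and $m(\tau)=\int_{-\infty}^\tau\int_0^{2\pi}F$. We have $\int F=\int\Delta\bar u=0$, since $\nabla\bar u$ decays at both ends. Consequently $F$, $m$ and all their derivatives are $O(g'(\tau))$.

Let $m_i=\vartheta(\tau/\ell-i)m$, and let $\nu_i(\theta)$ be the periodization of $\ell^{-1}S'((\theta-\theta_i)/\ell)$. Define
$$\varphi(\tau,\theta)=\frac1{g'(\tau)}\int_0^\theta\Big(F(\tau,\theta')-\sum_im_i'(\tau)\nu_i(\theta')\Big)d\theta',\qquad\bar\psi=\varphi\circ\Theta.$$
The integrand has mean zero in $\theta'$, so $\varphi$ is periodic. The function $\bar\psi$ and its derivatives are bounded, and
$$\mathcal L(\bar u,\bar\psi)=\partial_t\tau\,(F-g'\partial_\theta\varphi)\circ\Theta=\sum_i\partial_t\tau\;m_i'(\tau)\,\nu_i(\theta).$$
The $i$-th term is supported in $y_i+\ell Q$ and has integral zero. Hence the functions $\bar\psi(y_i+\ell\,\cdot)$ belong to $\mathcal X$, with uniformly bounded $C^2$ norms.

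Apply Lemma 6 in every square $y_i+3\ell Q$. We obtain a solution of $\mathcal L(u,\psi)=0$ on the cylinder. It equals $(\bar u,\bar\psi)$ outside the squares, so $u$ is nonconstant. For $n\ge1$, on the bands $\{|t\mp n|<2\}$,
$$\|u\mp1\|_{H^1\cap C^\alpha}\le Ce^{-2n},\qquad\|\psi\|_{W^{1+s,p}}\le C.\tag{14}$$

**On the sphere.** The equation $\mathcal L=0$ is invariant under holomorphic changes of coordinates. Transfer $(u,\psi)$ to the Riemann sphere by $z=e^{t+\mathrm i\theta}$, and decompose with a partition of unity in $t$. By (14) and scaling, the piece of $\psi$ at $|z|\sim e^{-n}$ has $W^{1+s,p}$ norm $O(e^{-n\sigma/p})$. The corresponding piece of $u+1$ has $H^1\cap C^\alpha$ norm $O(e^{-(2-\alpha)n})$. Both bounds are summable, so $u$ and $\psi$ have the required regularity near 0.

On the same annulus, the flux $\nabla u+(u+1)\nabla^\perp\psi$ has $L^1$ norm $O(e^{-3n})$. Testing with a cutoff whose gradient is $O(e^n)$ shows that the equation holds across 0. The same argument, in the coordinate $1/z$, applies at infinity.

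**On the torus.** Let $\mathcal P$ be a nonconstant elliptic function on $\mathbb T^2$, viewed as a map onto the sphere. After composing with a Möbius map, we may assume that its finitely many critical values lie in an open disc on which $(u,\psi)$ is smooth. Then $(u\circ\mathcal P,\psi\circ\mathcal P)$ is a smooth solution near the critical points. Elsewhere $\mathcal P$ is a local conformal diffeomorphism, which preserves both the equation and the regularity.

Thus $b=\nabla^\perp(\psi\circ\mathcal P)\in W^{s,p}(\mathbb T^2)$ is divergence-free, and $u\circ\mathcal P\in H^1\cap C^\alpha$ is a nonconstant solution of (1) with $f=0$. This proves Theorem 3(b). $\square$
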